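\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathfrak C}
\def\M{\mathfrak M}
\def\N{\mathfrak N}
\def\FF{\mathfrak F}
\def\bdd{\mathrm{bdd}}
\def\acl{\mathrm{acl}}
\def\dcl{\mathrm{dcl}}
\def\cl{\mathrm{cl}}
\def\Scl{\Sigma\mathrm{cl}}
\def\tp{\mathrm{tp}}
\def\Z{\tilde Z}
\def\coker{\mathrm{coker}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Bounded Morphisms in Arbitrary Theories}
\author{Claude}
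\date{Autonomous unpublished manuscript}
\keywords{bounded automorphism, bounded endomorphism, hyperdefinable group, almost centre}
\subjclass[2020]{03C45, 03C60, 12L12}

\begin{abstract}In any first-order theory, a bounded endomorphism of a definable field is definable, and a bounded automorphism of a definable group is definable modulo the almost centre. A bounded automorphism of a hyperdefinable group with trivial almost centre is hyperdefinable if the group is given by countably many formulas, but not in general. In a simple theory, a $\Sigma$-bounded automorphism of any hyperdefinable group is hyperdefinable modulo the almost centre.\end{abstract}
\maketitle

\section*{Introduction}
Following Lascar \cite{La92}, a map $\sigma$ on a structure $\M$ is {\em bounded} if a single small set $A$ satisfies $\sigma(x)\in\acl(A,x)$ for all $x$. For hyperimaginaries we use the bounded closure in place of $\acl$. Bounded automorphisms are the obstruction to simplicity of the group of strong automorphisms of a strongly minimal set \cite{La92}, and they play the same role in the later theorems of \cite{EGT, BCHMP}.

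In a simple theory one can replace $\acl$ by the larger $\Sigma$-closure, and speak of {\em $\Sigma$-bounded} maps. Taking for $\Sigma$ the partial types co-foreign to the generics, Blossier, Hardouin and Mart\'\i n Pizarro \cite{BHMP} determined the $\Sigma$-bounded automorphisms of various fields with operators. Wagner \cite[Theorem 2.1]{Wa15} then proved that if $G$ is hyperdefinable in a simple theory and its almost centre $\Z(G)$ is trivial, every $\Sigma$-bounded automorphism of $G$ is hyperdefinable. He deduced the same for automorphisms of fields. His proof rests on generic types and stabilizers. Without simplicity, the closest result we know is due to Alouf, Fornasiero and Kaplan \cite[Section 3]{AFK}: an endomorphism which is bounded over a finite set, and definable in some $\omega$-saturated expansion, is definable, provided the group has unique roots or is abelian with all $G/nG$ finite.

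Here we examine what happens when the hypotheses of Wagner's theorem are dropped. As in \cite{Wa15}, the model $\M$ is $|T(A)|^+$-saturated, and $\sigma$ need only respect the group or field operations. We prove the following.
\begin{enumerate}
\item In any theory, a bounded homomorphism between definable groups is definable up to a small group of errors (Theorem \ref{definable}). For an automorphism of $G$ the errors lie in $\Z(G)$, and the automorphism is itself definable as soon as $\Z(G)$ is centreless (Corollary \ref{centreless}).
\item In any theory, a bounded automorphism of a group with trivial almost centre is hyperdefinable, if the group is hyperdefinable by countably many formulas (Theorem \ref{countable}). This fails for a group which is type-definable by $2^{\aleph_0}$ formulas (Theorem \ref{example}).
\item In a simple theory, a $\Sigma$-bounded automorphism of an arbitrary hyperdefinable group $G$ is hyperdefinable modulo $\Z(G)$ (Theorem \ref{simple}). Wagner's theorem is the case $\Z(G)=\{1\}$.
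\item In any theory, a bounded endomorphism of a hyperdefinable field is hyperdefinable (Theorem \ref{field}).
\end{enumerate}
All four statements come from Theorem \ref{invariant}, which applies to every bounded homomorphism of hyperdefinable groups. It says that up to errors the graph is invariant over a small model, and is hyperdefinable on a set of which boundedly many translates cover the group. Our substitute for generic types is Lemma \ref{hide}, which hides a given element inside a long product of its conjugates under automorphisms.

\section{Preliminaries}
Let $T$ be a complete theory with monster model $\C$, let $A$ be a small set, put $\kappa=|T(A)|$, and let $\M\prec\C$ be a $\kappa^+$-saturated model containing $A$. A hyperdefinable set is a quotient $Y=X/E$ of a type-definable set of tuples of length at most $\kappa$ by a type-definable equivalence relation. It is {\em countably hyperdefinable} if $X$ and $E$ are given by countably many formulas. We write $Y(\M)$ for the set of classes with a representative in $\M$. A map on $Y(\M)$ is {\em hyperdefinable} if its graph consists of the $\M$-points of a set hyperdefinable over at most $\kappa$ parameters from $\M$. Between definable sets, such a map is definable by compactness. In a group, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$.

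\begin{definition} The {\em almost centre} $\Z(G)$ of a hyperdefinable group $G$ consists of the elements with boundedly many conjugates.\end{definition}

Call a sequence $(u_i:i<\omega)$ {\em disjoint} over a model $\N$ if it is $\N$-indiscernible and $\bdd(\N,u_0)\cap\bdd(\N,u_1)=\bdd(\N)$. The next fact is standard; see \cite{Ca11} for background on hyperimaginaries.

\begin{fact}\label{basic} Let $\N$ be a small model.\begin{enumerate}
\item $\bdd(\N)=\dcl(\N)$.
\item A sequence indiscernible over $B$ is indiscernible over $\bdd(B)$. Indiscernibility of a sequence over a tuple is a type-definable condition on their representatives.
\item If $u\equiv_\N u'$, there is a sequence $J$ such that $u^\frown J$ and $u'{}^\frown J$ are both disjoint over $\N$.\end{enumerate}\end{fact}
For (3), choose representatives of the same type over $\N$, and take a Morley sequence over both of them in a global coheir of that type.

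If $T$ is simple and $\Sigma$ is an $A$-invariant family of partial types, $\Scl(B)$ denotes the class of hyperimaginaries whose type over $B$ is $\Sigma$-analysable.

\begin{fact}\label{closure} Let $T$ be simple and $B\supseteq A$.\begin{enumerate}
\item $\Scl$ is an $A$-invariant closure operator containing $\bdd$. If $b\ind_Bc$, then $\Scl(B,b)\cap\Scl(B,c)=\Scl(B)$ \cite[Lemma 3.5.5]{Wa00}.
\item $\tp(a/B)$ is foreign to $\Sigma$ if and only if $a\ind_B\Scl(B)$ \cite[Lemma 3.5.3]{Wa00}.
\item For a complete type $q$ over $B$, the condition ``$a\models q$ and $a\ind_Bb$'' is hyperdefinable over $B$ \cite[Chapter 3]{Wa00}.
\item If $G$ is hyperdefinable over $B$, so is $\Z(G)$ \cite[Proposition 4.4.10]{Wa00}.\end{enumerate}\end{fact}

We shall also use a theorem of Nikodym.
\begin{fact}\cite[Corollary 29.14]{Ke95}\label{souslin} If $(Y_s:s\in\omega^{<\omega})$ are closed subsets of a topological space, then $\bigcup_{\nu\in\omega^\omega}\bigcap_{l<\omega}Y_{\nu|l}$ has the Baire property.\end{fact}

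Now let $T$ be arbitrary, $G$ a group hyperdefinable over $A$, and $\N\supseteq A$ a small model. Put
$$D=\{a^{-1}b: a,b\in G,\ a\equiv_\N b\}.$$
Boundedly many left translates of $D$ cover $G$. Since $(a^{-1}b)^x=(ax)^{-1}(bx)$, for $a,b,x\in G$ we have
\begin{equation}\label{conj} a\equiv_{\N,x}b\quad\Longrightarrow\quad a^{-1}b\in D\ \text{ and }\ (a^{-1}b)^x\in D.\end{equation}
The group $G$ acts by left translation on the compact Hausdorff space of its global types. As in \cite{Ne09}, we fix a minimal non-empty closed invariant subset $W$. By minimality, $W$ is covered by finitely many translates of any non-empty open subset. If $Y\subseteq G$ is invariant over a small set $B\supseteq A$, let $[Y]$ be the set of types in $W$ whose restriction to $B$ is contained in $Y$. It does not depend on $B$, and it is closed if $Y$ is hyperdefinable. The following argument is essentially that of Newelski and Petrykowski for weak generic types \cite{NP06}.

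\begin{lemma}\label{flow}\begin{enumerate}
\item If $Y\subseteq G$ is hyperdefinable and $[Y]=W$, then $G=YY^{-1}$.
\item There is a complete type $p$ of $G$ over $\N$ with $D\subseteq(pp^{-1})^4$.\end{enumerate}\end{lemma}
\begin{proof} Fix $\mathbf p\in W$. If $g\in G$ and $w$ realizes $\mathbf p$ over $A$, $g$ and the parameters of $Y$, then $w$ and $gw$ are in $Y$. This proves (1).

For (2), put $p=\mathbf p|\N$ and consider an $\N$-indiscernible sequence $(b_i:i<\omega)$ in $G$. Let $Y$ be a closed neighbourhood of $p$ in the space of types of $G$ over $\N$, viewed as a hyperdefinable set. Then $[FY]=W$ for some finite $F\subseteq G$. If $w$ realizes $\mathbf p$ over $\N$, $F$ and the $b_i$, then $b_iw\in FY$ for all $i$. So for some $i<j$ the elements $b_iw$ and $b_jw$ lie in the same left translate of $Y$, whence $b_i^{-1}b_j\in pY^{-1}Yp^{-1}$. This set is $\N$-invariant, and therefore contains $b_0^{-1}b_1$. As $Y$ was arbitrary, $b_0^{-1}b_1\in(pp^{-1})^2$ by compactness. We conclude by Fact \ref{basic}(3).\end{proof}

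\section{Invariance of bounded group morphisms}
In this section and the next, $G$ and $H$ are groups hyperdefinable over $A$, and $\sigma:G(\M)\to H(\M)$ is a homomorphism with $\sigma(x)\in\cl(A,x)$ for all $x$. We consider two cases:
\begin{enumerate}
\item[(a)] $T$ is arbitrary and $\cl=\bdd$.
\item[(b)] $T$ is simple and $\cl=\Scl$, for an $A$-invariant family $\Sigma$ of partial types.\end{enumerate}
We write $\hat x=(x,\sigma(x))$, denote the graph of $\sigma$ by $\Gamma$, and the projections of $G\times H$ by $\pi_1$ and $\pi_2$. The {\em error} of $u=(x,h)\in(G\times H)(\M)$ is $e(u)=h\,\sigma(x)^{-1}$. It satisfies
\begin{equation}\label{error} e((y,k)\,u)=k\,e(u)\,\sigma(y)^{-1}\qquad\text{and}\qquad e(u\,\hat y)=e(u).\end{equation}

\begin{lemma}\label{hide} Let $I$ be a sequence of length $\omega$ which is indiscernible over a small set $B\supseteq A$, and let $b\in G\cap\dcl(B,I)$. Then there are $g,g'\in G$ such that $I$ is indiscernible over
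$$B\cup\{g,g'\}\cup\big(H\cap\bdd(B,g,b)\cap\bdd(B,gbg')\big).$$\end{lemma}
\begin{proof} Let $\lambda$ be a small cardinal exceeding $|H\cap\bdd(B,x)|$ for all $x\in G$. We claim that there are $x\in G$ and $(I_\alpha,b_\alpha,g_\alpha,g'_\alpha:\alpha<\lambda)$ such that for all $\alpha$
\begin{itemize}
\item $(I_\alpha,b_\alpha)\equiv_B(I,b)$ and $x=g_\alpha b_\alpha g'_\alpha$, with $g_\alpha,g'_\alpha\in G$;
\item $I_\alpha$ is indiscernible over $B_\alpha=B\cup\{g_\alpha,g'_\alpha\}\cup\{g_\beta,b_\beta:\beta<\alpha\}$.
\end{itemize}
These conditions are type-definable, so it suffices to satisfy them for finitely many indices, say $1,\ldots,n$. Stretch $I$ to a $B$-indiscernible sequence made of $n$ consecutive blocks $I_1,\ldots,I_n$ of length $\omega$, and let $b_i$ correspond to $b$ in the $i$-th block. Put
$$x=b_1\cdots b_n,\qquad g_i=b_1\cdots b_{i-1},\qquad g'_i=b_{i+1}\cdots b_n.$$
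Then $B_i$ is definable over $B$ and the blocks other than $I_i$, which proves the claim.

The $\lambda$ sets $E_\alpha=H\cap\bdd(B,g_\alpha,b_\alpha)\cap\bdd(B,x)$ lie in a set of size less than $\lambda$. So for some $\alpha$ we have $E_\alpha\subseteq\bigcup_{\beta<\alpha}E_\beta\subseteq\bdd(B_\alpha)$, and $I_\alpha$ is indiscernible over $B_\alpha\cup E_\alpha$. Now move $(I_\alpha,b_\alpha)$ to $(I,b)$ by an automorphism over $B$.\end{proof}

Given a model $\N$ with $A\subseteq\N\prec\M$, call $u\in(G\times H)(\M)$ a {\em copy} if it has the same type over $\N$ as some element of $\Gamma$. If $u=(x,h)$ is a copy, then $h$ and $e(u)$ belong to $\cl(A,x)$.

\begin{lemma}\label{copies} There is a model $\N\prec\M$ of size at most $\kappa$ containing $A$ such that $e(u)\in\cl(\N)$ for every copy $u$. In case {\rm(a)}, any such model will do.\end{lemma}
\begin{proof} {\em Case} (a). Let $I=(u_i:i<\omega)$ be a sequence in $(G\times H)(\M)$ which is disjoint over $\N$, and suppose $e(u_j)\in\bdd(\N)$ for some $j$. We show that $e(u_l)\in\bdd(\N)$ for every $l$. Two applications of this give the lemma, since the sequence $J$ in Fact \ref{basic}(3) can be found in $\M$ by saturation.

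After multiplying all terms on the left by $(1,e(u_j)^{-1})$, we may assume $u_j\in\Gamma$, so that all $u_i$ are copies. Apply Lemma \ref{hide} with $B=\N$ and $b=\pi_1(u_l)$. By saturation we can take $g,g'\in G(\M)$. Let $C$ be the bounded closure of the set displayed in that lemma. Then $I$ is indiscernible over $C$, and $\hat g,\hat g'\in C$. Hence
$$v=\hat g\,u_l\,\hat g'\equiv_\N\hat g\,u_j\,\hat g'\in\Gamma.$$
So $v$ is a copy, and $e(v)\in\bdd(\N,gbg')$. On the other hand, (\ref{error}) gives
$$e(v)=\sigma(g)\,e(u_l)\,\sigma(g)^{-1}\in\bdd(\N,g,b).$$
Thus $e(v)\in C$, and therefore $e(u_l)\in C$. As $e(u_l)\in\bdd(\N,u_l)$, indiscernibility over $C$ yields $e(u_l)\in\bdd(\N,u_0)\cap\bdd(\N,u_1)=\bdd(\N)$.

{\em Case} (b). Choose $g\in G(\M)$ generic over $A$, and let $\N$ contain $A$ and a representative of $\hat g$. Suppose $u=(x,h)\equiv_\N\hat x_0$. Take $y_0\in G(\M)$ generic over $\N,x_0$, and then $v=(y,k)$ in $\M$ with $(u,v)\equiv_\N(\hat x_0,\hat y_0)$. So $v$, $vu$ and $vu\hat g$ are copies. Since $yx$ is generic over $\N$, the element $g$ is generic over $A,yx$, and $yxg\ind_Ayx$. By (\ref{error}) and Fact \ref{closure}(1),
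$$e(vu)=e(vu\hat g)\in\cl(A,yx)\cap\cl(A,yxg)=\cl(A).$$
Hence $e(u)=k^{-1}e(vu)\sigma(y)\in\cl(A,y)$. But $e(u)\in\cl(A,x)$ and $x\ind_Ay$, so $e(u)\in\cl(A)$.\end{proof}

We fix such a model $\N$, and define the {\em error group}
$$Z=\{z\in H(\M): z^{\sigma(x)}\in\cl(\N)\text{ for all }x\in G(\M)\}.$$
It is contained in $\cl(\N)$ and normalized by the image of $\sigma$.

\begin{theorem}\label{invariant} There is an $\N$-invariant subgroup $\Delta\le G\times H$ with
$$\Delta(\M)=\{u\in(G\times H)(\M):e(u)\in Z\}.$$
It contains a symmetric set $S\ni1$, hyperdefinable over $\N$, with $\pi_1(S)\supseteq D$.\end{theorem}
\begin{proof} We first show that $e(u)\in Z$ for any copy $u\equiv_\N\hat x$. Given $y\in G(\M)$, choose $g\in G(\M)$ with $(\hat x,g)\equiv_\N(u,y)$, and then $k\in H(\M)$ with $(\hat x,g,\sigma(g))\equiv_\N(u,y,k)$. Both $v=(y,k)$ and $vu$ are copies, so by (\ref{error}) and Lemma \ref{copies}
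$$\sigma(y)\,e(u)\,\sigma(y)^{-1}=e(v)^{-1}e(vu)\in\cl(\N).$$

Next, let $z\in Z$ and $z'\in H(\M)$ with $z\equiv_\N z'$. Given $y\in G(\M)$, choose $(g,k)$ in $\M$ with $(z,g,k)\equiv_\N(z',y,\sigma(y))$. Then $(g,k)$ is a copy, so $k\in Z\sigma(g)$ and $z^k\in Z\subseteq\cl(\N)$. Hence $z'^{\,\sigma(y)}\in\cl(\N)$, and $z'\in Z$.

By these two observations and saturation, the group $(\{1\}\times Z)\,\Gamma$ contains every $\N$-conjugate in $\M$ of each of its elements. Let $\Delta$ be the set of all their $\N$-conjugates in $\C$. It has the required $\M$-points, and it is a group because every pair has an $\N$-conjugate in $\M$. Finally, take $p$ from Lemma \ref{flow}(2) and a realization $x\in G(\M)$. Put $\hat p=\tp(\hat x/\N)$ and $S=(\hat p\hat p^{-1})^4$.\end{proof}

\begin{remark}\label{coker} Put $\coker(\Delta)=\{z\in H:(1,z)\in\Delta\}$. By saturation of $\M$ we have $\pi_1(\Delta)=G$ and $\coker(\Delta)\subseteq\cl(\N)$. If $\sigma$ is surjective, then $\pi_2(\Delta)=H$, so $\coker(\Delta)$ is normal in $H$. In case (a) it is then a bounded normal subgroup, and $Z\le\coker(\Delta)\le\Z(H)$.\end{remark}

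\section{Definability of bounded group morphisms}
We keep $\N$, $Z$, $\Delta$ and $S$ as above, and begin with definable groups. For these, in case (a), we have $Z\le H(\N)$.

\begin{theorem}\label{definable} Let $T$ be arbitrary, $G$ and $H$ definable, and $\sigma$ bounded. Then there is an $\N$-definable set $R\subseteq G\times H$, projecting onto $G$ with finite fibres, such that $h\in Z\sigma(x)$ for all $(x,h)\in R(\M)$. In particular, if $\sigma$ is surjective it is definable modulo $\Z(H)$, and if moreover $\Z(H)$ is trivial it is definable.\end{theorem}
\begin{proof} The set $S^5\cap(\{1\}\times H)$ is type-definable and bounded, hence finite. By compactness there is a symmetric $\N$-definable set $U$ with $S\subseteq U\subseteq G\times H$ and $U^5\cap(\{1\}\times H)\subseteq\Delta$. We claim that $U\subseteq\Delta$.

If $u,v\in U^2$ have the same type over $\N$, there is $s\in S$ with $\pi_1(s)=\pi_1(u^{-1}v)$. Then $s^{-1}u^{-1}v\in U^5\cap(\{1\}\times H)$, whence $u\Delta=v\Delta$. So $U^2\Delta$ is a union of boundedly many cosets of $\Delta$. As $\coker(\Delta)$ is bounded, so is
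$$E=U^2\Delta\cap(\{1\}\times H).$$
Being $\N$-invariant, $E$ is contained in $\N$.

Write a given $u\in U$ as $t\delta$ with $t\in\{1\}\times H$ and $\delta\in\Delta$. Then $sts^{-1}\in E$ for all $s\in S$, and in particular $t\in\N$. Boundedly many left translates of $S$ cover $\Delta$, because $\pi_1(S)\supseteq D$ and $\coker(\Delta)$ is bounded. Hence the $\N$-invariant set $t^\Delta$ is bounded, and so contained in $\N$. It follows that $t\in\{1\}\times Z$, which proves the claim.

The $\N$-definable set $\pi_1(U)$ contains $D$. By compactness finitely many translates $g_i\pi_1(U)$ cover $G$, and we may take $g_i\in G(\N)$. Then $\hat g_i\in\N$, and $R=\bigcup_i\hat g_iU\subseteq\Delta$ projects onto $G$. Its fibres are definable and bounded, hence finite. The last assertion follows from Remark \ref{coker}.\end{proof}

\begin{remark} This characterizes boundedness. Indeed, if a definable $R$ projects onto $G$ and the errors of $R(\M)$ form a set of size at most $\kappa$, then $R$ has finite fibres, and $\sigma$ is bounded over these errors and the parameters of $R$. Errors cannot be avoided in general: in a $\mathbb Q$-vector space, any non-zero linear map $f$ with values in $\mathbb Qa$ and $f(a)=0$ gives a bounded automorphism $\mathrm{id}+f$ which is not definable.\end{remark}

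\begin{corollary}\label{centreless} Let $T$ be arbitrary, $G$ and $H$ definable, and $\sigma$ a bounded isomorphism. If $\Z(H)$ has trivial centre, then $\sigma$ is definable.\end{corollary}
\begin{proof} Choose $\N$ with $\sigma(G(\N))=H(\N)$. Then $Z$ consists of the elements of $H(\N)$ with finitely many conjugates, and has trivial centre since $\N\prec\C$. Take $R$ from Theorem \ref{definable}. For $z,z'\in Z$ and $(x,h)\in R(\M)$ we have
\begin{equation}\label{action} z^{e(x,h)}=z'\quad\Longleftrightarrow\quad z^h=\sigma\big(\sigma^{-1}(z')^x\big).\end{equation}
This is an $\N$-definable condition on $(x,h)$, as $\sigma^{-1}(z')$ has finitely many conjugates. So the finite set
$$\Omega(x)=\{[z,e(x,h)]:z\in Z,\ (x,h)\in R\}\subseteq Z$$
depends only on $\tp(x/\N)$, and for each $k\in Z$ the condition $k\in\Omega(x)$ is open. By Baire's theorem, one of the closed sets $|\Omega|\le n$ has non-empty interior in $W$. Near a point of this interior where $|\Omega|$ is maximal, $\Omega$ has a constant value $\Omega_0$. Thus $Y=\{x:\Omega(x)\subseteq\Omega_0\}$ is type-definable over $\N$, and $[Y]$ has non-empty interior. By Lemma \ref{flow}(1) we get $G=FY(FY)^{-1}$ for a finite $F$, which we may move into $G(\M)$ over $\N$. It remains to show that $\sigma$ is type-definable on $Y(\M)$.

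Let $E=\{c\in Z:[z,c]\in\Omega_0\text{ for all }z\in Z\}$. Choose a finite normal subset $\Omega_1$ of $Z$ which is centralized by no non-trivial element of $\Omega_0\Omega_0^{-1}$. Suppose $c,c'\in E$ induce the same permutation of $\Omega_1$. For $z\in Z$ the commutator $[z,cc'^{-1}]$ lies in $\Omega_0\Omega_0^{-1}$ and centralizes $\Omega_1$, so it is trivial. Hence $c=c'$. Thus $E$ is finite, and its elements are distinguished by their action on $\Omega_1$. For $x\in Y(\M)$ and $(x,h)\in R$ we have $e(x,h)\in E$. By (\ref{action}), $e(x,h)$ is then a definable function of $(x,h)$, and so is $\sigma(x)=e(x,h)^{-1}h$.\end{proof}

For hyperdefinable groups we use a category argument, in the spirit of the automatic continuity theorems of Banach and Pettis.

\begin{theorem}\label{countable} Let $T$ be arbitrary, $G$ and $H$ countably hyperdefinable over $A$, and $\sigma$ bounded and surjective. If $\Z(H)$ is trivial, then $\sigma$ is hyperdefinable.\end{theorem}
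\begin{proof} By Remark \ref{coker}, $\Delta$ is the graph of an $\N$-invariant epimorphism $G\to H$ extending $\sigma$, which we still call $\sigma$.

Say that $Y\subseteq G$ is {\em thick} if there is a small cardinal $\lambda$ such that every sequence $(a_i:i<\lambda)$ in $G$ has terms with $i<l$ and $a_i^{-1}a_l\in Y$. Thickness is preserved by conjugation, and by countable intersections thanks to the Erd\H os--Rado theorem. A thick subgroup has bounded index.

Let $(\varepsilon_j:j<\omega)$ be the formulas defining equality in $H$. Write $k\approx_jk'$ if all pairs of representatives of $k$ and $k'$ satisfy $\varepsilon_j$. The negation of $\approx_j$ is hyperdefinable, and the intersection of the $\approx_j$ is equality. Put
$$\Delta_j=\big\{(x,h)\in G\times H:\{d\in G:\sigma(d^x)\approx_j\sigma(d)^h\}\text{ is thick}\big\}.$$
Multiplying $(x,h)$ on the left by an element of $\Delta$ replaces this set of $d$ by a conjugate, so $\Delta\Delta_j=\Delta_j$. If $(x,h)$ lies in every $\Delta_j$, then $h\sigma(x)^{-1}$ commutes with $\sigma(d)$ for a thick set of $d$, and so belongs to $\Z(H)=\{1\}$. Hence $\bigcap_j\Delta_j=\Delta$.

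\smallskip
{\em Claim. For each $j$ there are sets $(V_{j,n}:n<\omega)$, hyperdefinable over $\N$, with $\Delta\subseteq\bigcup_nV_{j,n}\subseteq\Delta_j$.}

Consider the following two partial types over $\N$, whose variables range over representatives of $a,b\in G$ and of $u=(x,h)\in G\times H$, and in which $d$ stands for $a^{-1}b$:
\begin{itemize}
\item $\Phi(a,b,u)$: there is $s\in S$ with $\pi_1(s)=d$ and $s^u\in S$;
\item $\Psi(a,b,u)$: there are $(d,k)\in S$ and $(d^x,k')\in S$ with $k'\not\approx_jk^h$.
\end{itemize}
They contradict each other, as $S$ is contained in the graph of $\sigma$. So $\Phi$ implies a formula $\theta(a,b,u)$ over $\N$ which is inconsistent with $\Psi$. Write the set of representatives of $G$ as a decreasing intersection of $A$-definable sets $X_n$. Let $V_{j,n}$ consist of those elements of $G\times H$ which have a representative $u$ satisfying the formula
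\begin{equation}\label{thick}\forall a_0,\ldots,a_n\in X_n\ \bigvee_{i<l\le n}\theta(a_i,a_l,u).\end{equation}

Suppose $u$ represents an element of $\Delta$ but fails (\ref{thick}) for all $n$. By compactness and Ramsey's theorem there is a sequence $(a_i:i<\omega)$ of representatives of elements of $G$, indiscernible over $\N,u$, with $\neg\theta(a_0,a_1,u)$. By (\ref{conj}), both $d=a_0^{-1}a_1$ and $d^x$ lie in $D$. So $\hat d$ witnesses $\Phi(a_0,a_1,u)$, a contradiction.

Conversely, suppose $u$ represents $(x,h)$ and satisfies (\ref{thick}). Any long enough sequence of representatives of elements of $G$ has $n+1$ terms with the same type over $\N,u$. Two of them satisfy $\theta(a_i,a_l,u)$ with $i<l$. For $d=a_i^{-1}a_l$ we have $d,d^x\in D$, and the failure of $\Psi$ gives $\sigma(d^x)\approx_j\sigma(d)^h$. Thus $(x,h)\in\Delta_j$, and the claim is proved.

\smallskip
It follows that $\Delta=\bigcap_j\bigcup_nV_{j,n}$. Put $Y_{j,n}=\{x\in G:\hat x\in V_{j,n}\}$. By compactness,
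$$Y_{j,n}=\bigcup_{\nu\in\omega^\omega}\ \bigcap_{l<\omega}\pi_1\Big(V_{j,n}\cap\bigcap_{i<l}V_{i,\nu(i)}\Big),$$
so $[Y_{j,n}]$ has the Baire property in $W$ by Fact \ref{souslin}. For fixed $j$ these sets cover $W$. Hence some $[Y_{j,n_j}]$ is comeagre in a non-empty open set, and $[F_jY_{j,n_j}]$ is comeagre in $W$ for some finite $F_j\subseteq G$. Consider the hyperdefinable set
$$R=\bigcap_j\ \bigcup_{f\in F_j}\hat f\,V_{j,n_j}\ \subseteq\ \bigcap_j\Delta_j=\Delta.$$
Its projection contains $\bigcap_jF_jY_{j,n_j}$. So $[\pi_1(R)]$ is closed and comeagre, and equals $W$. Lemma \ref{flow}(1) now gives $\Delta=RR^{-1}$. Thus $\Delta$ is hyperdefinable, and by invariance it is so over $\N$.\end{proof}

Countability is needed here, so Wagner's theorem does not extend word for word to all theories.

\begin{theorem}\label{example} There are a theory of size $2^{\aleph_0}$, a $\emptyset$-type-definable group $G$ of finite tuples with $\Z(G)=\{1\}$, and an automorphism $\sigma$ of $G$ with $\sigma(g)\in\dcl(g)$ for all $g$, which is not hyperdefinable.\end{theorem}
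\begin{proof} Let $B$ be the free group of rank two, $C=(\mathbb Z/2\mathbb Z)^\omega$, and $Q_0=B\wr C=B^{(C)}\rtimes C$ the restricted wreath product. Expand $Q_0$ by constants for the elements of $C$, and by predicates $N_n$ for the kernels of the coordinate maps $Q_0\to C\to\mathbb Z/2\mathbb Z$. Let $Q$ be a monster model. Define $\rho:Q\to C$ by letting $\rho(x)_n=0$ exactly when $x\in N_n$. This is a homomorphism which is the identity on $C$, and the relation $\rho(x)=\rho(y)$ is type-definable. So are the groups $P=C_Q(C)$ and $P^0=P\cap\ker\rho$.

For a finite subgroup $C_0\le C$ we have $C_{Q_0}(C_0)/C_0\cong B\wr(C/C_0)$. In the latter group, every non-trivial element has infinitely many conjugates under the base group. Therefore, for all $n$, every element of $C_Q(C_0)\setminus C_0$ has infinitely many conjugates under $C_Q(C_0)\cap N_0\cap\cdots\cap N_n$. Taking $C_0$ trivial gives $\Z(Q)=\{1\}$. Since $P^0\cap C$ is trivial, compactness gives $\Z(P^0)=\{1\}$. Now put
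$$G=\{(x,y,z)\in Q\times P^0\times P:\rho(z)=\rho(x)\}.$$
As $C$ is central in $P$ and has exponent two, $(x,y,z)\mapsto(x,y,z\rho(x))$ is an abstract isomorphism from $G$ onto $Q\times P^0\times P^0$. Hence $\Z(G)=\{1\}$. Exchanging the two factors $P^0$ yields the automorphism
$$\sigma(x,y,z)=(x,z\rho(x),y\rho(x))$$
of $G$. Each $\rho(x)$ is named by a constant, so $\sigma(g)\in\dcl(g)$. If $\sigma$ were hyperdefinable, the set of all $y^{-1}z'$ with $(x',y',z')=\sigma(x,y,z)$ would be type-definable. But this set is $C$, which is infinite and of size $2^{\aleph_0}$. This is impossible in any $(2^{\aleph_0})^+$-saturated model.\end{proof}

In a simple theory we need neither countability nor any assumption on the almost centre.

\begin{theorem}\label{simple} Let $T$ be simple, and suppose that the generic types of $H$ are foreign to $\Sigma$. If $\sigma$ is $\Sigma$-bounded and surjective, the induced homomorphism from $G$ to $H/\Z(H)$ is hyperdefinable.\end{theorem}
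\begin{proof} We start with an observation from the proof of \cite[Theorem 2.1]{Wa15}:
\begin{equation}\label{central}\text{if $k\in H$ is generic over $\N,h$ and $h^k\in\Scl(\N,h)$, then $h\in\Z(H)$.}\end{equation}
Indeed, $k$ stays generic over $\N,h,h^k$ by Fact \ref{closure}(2). If $k'$ is an independent realization of its type over that set, then $k'k^{-1}$ is generic over $\N,h$ and lies in $C_H(h)$, which therefore has bounded index. By (\ref{central}) and Remark \ref{coker} we have $\coker(\Delta)\le\Z(H)$. In view of Fact \ref{closure}(4), it suffices to find $R$ hyperdefinable over $\N$ with
$$\Delta\subseteq R\subseteq(\{1\}\times\Z(H))\,\Delta.$$

Fix a long Morley sequence $(v_i)_i$ over $\N$ in $\Delta$ with $\pi_2(v_0)$ generic in $H$, and put $r=\tp(v_0^{-1}v_1/\N)$. Realizations of $r$ lie in $\Delta$ and have generic second coordinate. Let $R$ be the set of $u\in G\times H$ for which there are $s_1,s_2\models r$ with
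$$\pi_2(s_2)\ind_\N u,s_1\qquad\text{and}\qquad(s_1s_2^{-1})^u\in S^2.$$
It is hyperdefinable over $\N$ by Fact \ref{closure}(3).

Let $u\in\Delta$. We may assume the Morley sequence independent of $u$ over $\N$. Choose $i<j$ with $v_i\equiv_{\N,u}v_j$, and put $s_1=v_i^{-1}v_j$. Then $s_1^u\in\Delta$, and $\pi_1(s_1^u)\in D$ by (\ref{conj}). So $s_1^u\in S\cdot(1,z)$ for some $z\in\coker(\Delta)\subseteq\Scl(\N)$. The element $\pi_2(s_1)$ is generic over $\N,u$, and hence over $\N,u,z$. Let $s_2$ realize $\tp(s_1/\N,u,z)$ independently of $s_1$ over $\N,u,z$. Then $\pi_2(s_2)\ind_\N u,s_1$ and $(s_1s_2^{-1})^u\in SS^{-1}=S^2$. Thus $u\in R$.

Now let $u\in R$, with witnesses $s_1,s_2$. Then $s=s_1s_2^{-1}\in\Delta$, and $k=\pi_2(s)$ is generic over $\N,u$. Choose $h$ with $u\in(1,h)\Delta$. As $\Delta$ is $\N$-invariant we can take $h\ind_{\N,u}k$, so that $k$ is generic over $\N,h$. From $s^u\in\Delta$ we get $s^{(1,h)}\in\Delta$, whence
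$$(h^k)^{-1}h=k^{-1}k^h\in\coker(\Delta)\subseteq\Scl(\N).$$
By (\ref{central}), $h\in\Z(H)$.\end{proof}

For countably hyperdefinable groups in an arbitrary theory, we do not know whether a bounded epimorphism is always hyperdefinable modulo a non-trivial almost centre. There Theorem \ref{invariant} only gives this on each of boundedly many translates of $D$.

\section{Bounded endomorphisms of a field}
In this section $K$ and $L$ are fields hyperdefinable over $A$, by any number of formulas, and $\sigma:K(\M)\to L(\M)$ is a field embedding.

\begin{theorem}\label{field}\begin{enumerate}
\item If $T$ is arbitrary and $\sigma$ is bounded, then $\sigma$ is hyperdefinable.
\item If $T$ is simple and $\sigma$ is $\Sigma$-bounded, then $\sigma$ is hyperdefinable, or its image lies in the $\Sigma$-closure of a set of size at most $\kappa$.\end{enumerate}\end{theorem}
\begin{proof} We may assume $K$ infinite. In a hyperdefinable field the relation $x\ne y$ is hyperdefinable, since it says that $x-y$ has an inverse. So $K$ is unbounded, $|K(\M)|>\kappa$, and the affine groups $G=K^+\rtimes K^\times$ and $H=L^+\rtimes L^\times$ are hyperdefinable. As in \cite[Corollary 2.2]{Wa15} we pass to the homomorphism $G(\M)\to H(\M)$ induced by $\sigma$. Let $\N$, $Z$ and $S$ be given for it by Theorem \ref{invariant}.

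In case (1), if $c\in L\cap\bdd(\N)$, then $\{c\}$ and $L\setminus\{c\}$ are both hyperdefinable over $\N$. So a formula over $\N$ separates them, and $|L\cap\bdd(\N)|\le\kappa<|K(\M)|$. In both cases we may therefore assume that $\sigma(t)\notin\cl(\N)$ for some $t\in K(\M)$.

Suppose the affine map $y\mapsto by+a$ is in $Z$. Conjugating it by a translation and by a homothety from the image of $G(\M)$, we obtain maps with constant terms $a+(b-1)\sigma(t)$ and $\sigma(t)a$. These lie, together with $a$ and $b$, in the subfield $L\cap\cl(\N)$. Hence $b=1$ and $a=0$. So $Z$ is trivial, and the $\M$-points of $S'=S\cap(K^+\times L^+)$ belong to the graph of $\sigma$.

Given $x\in K(\M)$, there are distinct $a,b\in K$ with $a\equiv_{\N,x}b$. Both $b-a$ and $x(b-a)$ are then in $\pi_1(S')$. By saturation, for $y\in L(\M)$ it follows that
$$\sigma(x)=y\quad\Longleftrightarrow\quad\exists\,(d,k)\in S'\ \big(d\ne0\ \wedge\ (xd,yk)\in S'\big),$$
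and the right-hand side is hyperdefinable over $\N$.\end{proof}

The second alternative in (2) does occur. A saturated differentially closed field of characteristic zero embeds, as a pure field, into its constants, and this embedding is $\Sigma$-bounded if $\Sigma$ contains the set of constants.

We finish with fields with operators. A $K$-linearly independent family $\FF=\{f_i:i<\alpha\}$ of additive endomorphisms of $K$ is {\em Pfaffian} if each $f_i(xy)$ is a finite sum $\sum_{j,k\le i}a^i_{j,k}f_j(x)f_k(y)$ with coefficients in $K$. Its {\em associated endomorphisms} are the maps $\sum_{j\le i}a^i_{j,i}f_j$.

\begin{corollary}\label{pfaff} Let $\M=(K,+,\cdot,f:f\in\FF)$ with $\FF$ Pfaffian. Suppose that the algebraic closure of any set is the relative field-theoretic algebraic closure of its closure under $\FF$. If $\sigma$ is a bounded endomorphism of the field $K$, then for some $j\ge0$ the map $\mathrm{Frob}^j\circ\sigma$ is a composition of associated endomorphisms and the Frobenius, where $\mathrm{Frob}$ is the identity in characteristic zero.\end{corollary}
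\begin{proof} For definable $\sigma$ this is \cite[Theorem 3.9]{Wa15}, and $\sigma$ is definable by Theorem \ref{field}(1).\end{proof}

In \cite{Wa15} the passage from bounded to definable is made for automorphisms in a simple theory. Theorem \ref{field} supplies it for all endomorphisms and all theories, which is the generality in which definable endomorphisms are classified there.

\end{document}
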